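# The cohomological rigidity of the alternating groups and of the irreducible finite Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mod $p$ cohomology of the symmetric group $\Sigma_n$, with its Steenrod algebra action, determines $(B\Sigma_n)^\wedge_p$ among all $p$-complete spaces, unless $p=2$ and $4\le n\le 7$. More generally, we settle this uniqueness problem at every prime for all alternating groups and all irreducible finite Coxeter groups. Apart from dihedral groups there are exactly nine exceptions, all at the prime $2$.

## 1. Introduction

The symmetric groups, the alternating groups and the Coxeter groups of Type $B$ and $D$ are among the few infinite families of finite groups whose mod $2$ cohomology is completely known. Hopf ring methods give their cup products and Steenrod operations. This is due to Giusti, Salvatore and Sinha [11] for $\Sigma_n$, to Giusti and Sinha [12] for $\mathrm{Alt}(n)$, and to Guerra for $W_{B_n}$ and $W_{D_n}$ [15]. Guerra also treated $\Sigma_n$ at odd primes [14].

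Our aim is to show that these algebras determine the completed classifying spaces themselves. We call a finite group $G$ *rigid at $p$* if every $p$-complete space $X$ with $H^*(X;\mathbb F_p)\cong H^*(G;\mathbb F_p)$, as algebras over the Steenrod algebra, is weakly equivalent to $BG^\wedge_p$. The isomorphism is not assumed to come from a map or to respect any secondary operation.

For connected Lie groups, uniqueness theorems of this kind go back to Dwyer, Miller and Wilkerson [10] and Notbohm [20], and they led to the classification of $p$-compact groups [3]. For finite groups the problem was raised by Broto and Levi [5], who solved it for some families of $2$-groups with the Bockstein spectral sequence as extra data. Díaz, Ruiz and Viruel [8] treated a family at odd primes, and Ruiz and Viruel [23] treated the $2$-groups of maximal class using Massey products. These results concern $p$-groups, where one can map $X$ to $BG$ by lifting through central extensions. That method is not available for simple groups.

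Our main result is Theorem 2.1, stated in Section 2. It says that an alternating group or an irreducible finite Coxeter group is rigid at $p$ with precisely these exceptions: the dihedral groups $W_{I_2(m)}$ with $p^2\mid m$ and, for $p=2$,
$$\Sigma_4,\ \Sigma_5,\ \Sigma_6,\ \Sigma_7,\ \mathrm{Alt}(6),\ \mathrm{Alt}(7),\ W_{B_3},\ W_{F_4},\ W_{E_6}.$$

The proof has three steps. First, we use Lannes' theory to map the classifying space of a wreath product $N=\mathbb Z/p\wr\Gamma$ into $X$. This subgroup of $G$ plays the role of the normalizer of a maximal torus. Second, we determine the restriction of the map to elementary abelian subgroups. Third, we extend the map from a Sylow subgroup to $G$.

The first and third steps adapt the strategy of [10, 20]. The second step is the new one. The danger is that a permutation in $\Gamma$ may become diagonalizable in $X$, as it does in a unitary or orthogonal group. At the prime $2$ we exclude this with the normalizer of a regular subgroup $(\mathbb Z/2)^3\le\Sigma_8$. At odd primes we use a cohomology class that descends to a central quotient.

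We organize the paper as follows. Section 2 states the theorem and explains the exceptions. Section 3 reviews the homotopy theory that we need, and Section 4 constructs the map $BN\to X$. Section 5 computes its restrictions to elementary abelian subgroups. Section 6 completes the proof.

## 2. The rigidity theorem and its exceptions

Cohomology has coefficients in $\mathbb F_p$, and elementary abelian groups are $p$-groups. We write $c_g$ for conjugation by $g$, and $A^g$ for the fixed subgroup of $g$ in $A$. Standard facts on the exceptional Coxeter groups can be found in [7].

### 2.1 Statement

**Theorem 2.1.** *Let $G$ be an alternating group or an irreducible finite Coxeter group, and let $p$ be a prime. Then $G$ is rigid at $p$ if and only if neither of the following holds:*

1. *$G=W_{I_2(m)}$ and $p^2\mid m$;*
2. *$p=2$ and $G$ is $\Sigma_4,\Sigma_5,\Sigma_6,\Sigma_7,\mathrm{Alt}(6),\mathrm{Alt}(7),W_{B_3},W_{F_4}$ or $W_{E_6}$.*

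Here $W_{B_2}=W_{I_2(4)}$ and $W_{D_3}=\Sigma_4$. The homotopy type of $BG^\wedge_p$ determines the Sylow subgroup and its fusion [19], so we obtain the following.

**Corollary 2.2.** *Let $G$ be one of the rigid groups of Theorem 2.1. If $H$ is any finite group with $H^*(H)\cong H^*(G)$ as algebras over the Steenrod algebra, then there is a fusion-preserving isomorphism between Sylow $p$-subgroups of $H$ and $G$.*

### 2.2 Quillen's map

Let $q_G\colon H^*(G)\to\lim_E H^*(E)$ be restriction to the category of elementary abelian subgroups of $G$. We use the following known results.

- The map $q_G$ is injective if a Sylow subgroup of $G$ is a product of iterated wreath products of $\mathbb Z/p$ [22].
- For $p=2$, it is an isomorphism for all finite Coxeter groups and alternating groups [18]; see also [25, 12].
- For $p=2$, the class of groups for which it is an isomorphism is closed under products and under $K\mapsto K\wr\mathbb Z/2$. It contains $G$ whenever it contains a Sylow subgroup of $G$ [16, 18].

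In particular, $q_G$ is injective whenever Theorem 2.1 asserts rigidity.

### 2.3 The non-rigid groups

**Proposition 2.3.** *The groups listed in Theorem 2.1 are not rigid.*

*Proof.* It is enough to find a finite group with the same cohomology and a larger Sylow subgroup. If $p^2\mid m$, the dihedral groups of orders $2m$ and $2pm$ have the same cohomology. For odd $p$ it is $H^*(\mathbb Z/p^2)^{\pm1}$. For $p=2$ it is $\mathbb F_2[a,b,w]/(ab)$, with $\mathrm{Sq}^1w=(a+b)w$.

Now let $p=2$. The inclusions $\Sigma_4\le\Sigma_5$, $\Sigma_6\le\Sigma_7$ and $\mathrm{Alt}(6)\le\mathrm{Alt}(7)$ are mod $2$ equivalences. Writing $\theta$ for the spinor norm, the remaining groups are
$$\Sigma_4=SO_3(3),\quad W_{B_3}=O_3(3),\quad W_{F_4}=O_4^+(3),\quad W_{E_6}=SO_5(3),$$
$$\Sigma_6=O_4^-(3)\cap\ker\theta,\qquad \mathrm{Alt}(6)=SO_4^-(3)\cap\ker\theta .$$
Let $G(q)$ be the corresponding group over $\mathbb F_q$, for $q$ odd.

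A homomorphism from an elementary abelian group $V$ to an orthogonal group is classified by the dimensions and discriminants of its eigenspaces. These data also determine its determinant and spinor norm. The centralizer of its image contains $-1$ and a reflection, so in each of our cases it meets every coset of $G(q)$ in the full orthogonal group. Hence the functor $V\mapsto\mathrm{Hom}(V,G(q))/G(q)$ does not depend on $q$, and neither does the target of Quillen's map.

A Sylow subgroup of $G(q)$ is $D$, $D\times\mathbb Z/2$ or $D\wr\mathbb Z/2$, with $D$ dihedral, so Quillen's map is an isomorphism. Thus $G(7)$ has the same cohomology as $G(3)$, and it has a larger Sylow subgroup. ∎

## 3. Review of Lannes' theory and of the subgroup decomposition

From now on $X$ is $p$-complete, and we fix an identification $H^*(X)=H^*(G)$. A $p$-subgroup $P\le G$ is *centric* if $C_G(P)$ is the product of $Z(P)$ and a $p'$-group.

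### 3.1 Maps from elementary abelian groups

We recall four results of Lannes [17, §3]; for the last, see also [9]. Let $V$ be elementary abelian.

- **(L1)** Cohomology gives a bijection $[BV,X]\cong\mathrm{Hom}(V,G)/G$.
- **(L2)** The component of $T_VH^*(G)$ at $\rho\colon V\to G$ is $H^*(C_G(\rho V))$.
- **(L3)** Let $Z$ be connected. If a map $BV\times Z\to X$ induces an isomorphism from this component to $H^*(Z)$, then $Z^\wedge_p\simeq\mathrm{Map}(BV,X)_\rho$.
- **(L4)** There is a tower $\{X_j\}$ under $X$, given by the truncated Bousfield–Kan tower, such that this component is $\mathrm{colim}_jH^*(\mathrm{Map}(BV,X_j)_\rho)$.

Let $K$ be a finite group and $f\colon BK\to X$ a map. By (L1), the restriction of $f$ to an elementary abelian subgroup $E$ is *represented* by a homomorphism $\rho_E\colon E\to G$, unique up to conjugacy.

Suppose that $U\le E$ is also a subgroup of $G$, and that $f|_U$ is represented by the inclusion. Then we may choose $\rho_E$ to be the identity on $U$, and this choice is unique up to conjugacy in $C_G(U)$. We use two consequences.

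- **(R1)** If $k\in K$ normalizes $E$ and centralizes $U$, then $\rho_Ec_k$ and $\rho_E$ are conjugate in $C_G(U)$. Indeed, $f\circ Bc_k\simeq f$.
- **(R2)** If $U$ is central in $K$, the map $BU\times BK\to BK\to X$ induces, by (L2), a map $f_U^*\colon H^*(C_G(U))\to H^*(K)$. Its restriction to each elementary abelian $E\ge U$ is $\rho_E^*$, since the two maps have the same adjoint.

In degree one, (R2) turns homomorphisms $C_G(U)\to\mathbb Z/p$ into homomorphisms $K\to\mathbb Z/p$.

**Lemma 3.1.** *Let $E\le G$ be centric and elementary abelian, and let $\Delta\le\mathrm{Aut}_G(E)$. There are an extension $E\to\widehat\Delta\to\Delta$, with the given action, and a map $B\widehat\Delta\to X$ whose restriction to $E$ is represented by the inclusion.*

*Proof.* By (L3), the component $M$ of the inclusion in $\mathrm{Map}(BE,X)$ is equivalent to $BE$. The group $\Delta$ acts on $M$, inducing the given action on $\pi_1M=E$. Evaluation at the base point is $\Delta$-invariant, so it factors through $M_{h\Delta}=B\widehat\Delta$. ∎

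**Lemma 3.2.** *Let $f\colon BK\to X$ be a map and let $E$ be a normal elementary abelian subgroup of a finite group $P$. Let $\iota\colon E\to K$ be a homomorphism whose conjugacy class is $P$-invariant. Suppose that $A'=C_K(\iota E)$ is elementary abelian and that $f|_{A'}$ is represented by an injective $\rho$. Suppose also that $C_G(\rho\iota E)$ is the product of $\rho A'$ and a $p'$-group.*

*Then every map $BP\to X$ extending $f\circ B\iota$ is homotopic to $f\circ B\alpha$ for a homomorphism $\alpha\colon P\to K$ extending $\iota$. Moreover, $BC_K(\alpha P)\simeq\mathrm{Map}(BP,X)_{f\circ B\alpha}$.*

*Proof.* By (L3), composition with $f$ is an equivalence
$$BA'\simeq\mathrm{Map}(BE,BK)_{B\iota}\longrightarrow\mathrm{Map}(BE,X)_{f\circ B\iota}.$$
It is $P/E$-equivariant if we model $BE$ as a covering space of $BP$. Take homotopy fixed points, and use $\mathrm{Map}(BP,-)\simeq\mathrm{Map}(BE,-)^{h(P/E)}$. ∎

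### 3.2 Extension from a Sylow subgroup

Let $S$ be a Sylow $p$-subgroup of $G$. A centric subgroup $P$ is *centric radical* if $O_p(\mathrm{Out}_G(P))=1$. It then satisfies $P=O_p(N_G(P))$, and so it contains every $p$-subgroup normalized by $N_G(P)$. A centric subgroup is *essential* if $\mathrm{Out}_G(P)$ has a strongly $p$-embedded subgroup. Essential subgroups are centric radical.

For $S\le H\le G$, a map $f\colon BS\to X$ is *$H$-invariant* if $f|_P\simeq f\circ Bc_h$ whenever $h\in H$ and $P,hPh^{-1}\le S$. By the Alperin–Goldschmidt theorem [4, §I.3], it suffices to check this for $h\in N_H(P)$, where $P=S$ or $P$ is essential in $H$. One representative of each class is enough, provided that $N_S(P)$ is a Sylow subgroup of $N_H(P)$.

**Proposition 3.3.** *Suppose that $q_G$ is injective and that $f\colon BS\to X$ has the following properties:*

1. *$f$ is $G$-invariant;*
2. *every centric radical subgroup has a conjugate $P\le S$ for which $BZ(P)\to\mathrm{Map}(BP,X)_{f|_P}$ is an equivalence;*
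3. *every maximal elementary abelian subgroup of $G$ is conjugate to $\rho_E(E)$ for some $E\le S$.*

*Then $X\simeq BG^\wedge_p$.*

*Proof.* Let $\mathcal O$ be the orbit category of centric radical subgroups in the fusion system of $G$. By [6, Proposition 2.2 and Corollary 3.6], $BG^\wedge_p$ is the completion of a homotopy colimit of the spaces $BP$ over $\mathcal O$. Moreover, higher limits over $\mathcal O$ agree with those over the centric orbit category.

By (1), the maps $f|_P$ are compatible up to homotopy. By (2) and [26], the only obstruction to extending them over the homotopy colimit lies in $\lim^2_{\mathcal O}Z(P)$. This group vanishes by Oliver's theorem [21, Theorem 3.4]; see also [13, Theorem 1.1].

We obtain a map $BG^\wedge_p\to X$. It is injective in cohomology by (3) and the injectivity of $q_G$. The dimensions agree in each degree, so it is an equivalence. ∎

If $S$ is elementary abelian, the map given by (L1) satisfies these conditions. At odd primes, $W_{B_m}\to\Sigma_m$ and $W_{D_m}\to\Sigma_m$ are mod $p$ equivalences. Therefore the following cases of Theorem 2.1 remain.

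- **Case I.** $G=\Sigma_n$ or $\mathrm{Alt}(n)$, or $p=2$, $n=2m$ and $G=W_{B_m}$ or $W_{D_m}$. Here $n\ge8$ if $p=2$.
- **Case II.** $p=2$ and $G=W_{H_4},W_{E_7}$ or $W_{E_8}$.
- **Case III.** $p=3$ and $G=W_{E_6},W_{E_7}$ or $W_{E_8}$.

## 4. Maps from wreath products

### 4.1 Frames

**Definition 4.1.** A *frame* of $G$ is a subgroup $N=A\rtimes\Gamma$ of index prime to $p$, where $A$ is centric and elementary abelian and $\Gamma$ faithfully permutes a basis $e_1,\dots,e_d$ of $A$. We also require subgroups $A_i\le A$ containing $e_i$ and homomorphisms $\chi_i\colon C_G(A_i)\to\mathbb Z/p$ such that:

- $\chi_i|_A$ is the $i$-th coordinate;
- $\Gamma$ permutes the pairs $(A_i,\chi_i)$;
- the stabilizer $\Gamma_i$ of $e_i$ centralizes $A_i$ and lies in $\ker\chi_i$.

Suppose that $f\colon BN\to X$ is represented on $A$ by the inclusion. For $g\in N$ with $g^p=1$, choose a representative of $f$ on $\langle A^g,g\rangle$ that is the identity on $A^g$. We write $\rho(g)$ for the image of $g$. It is well defined up to conjugacy in $C_G(A^g)$.

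**Proposition 4.2.** *Given a frame, there is a map $f\colon BN\to X$, represented on $A$ by the inclusion, such that*
$$\chi_i(\rho(h))=0\qquad\text{for all }h\in\Gamma_i\text{ of order }p.\tag{4.1}$$

*Proof.* Lemma 3.1 gives an extension $\widehat\Gamma$ of $\Gamma$ by $A$ and a map $f\colon B\widehat\Gamma\to X$. Choose one index $i$ in each $\Gamma$-orbit. The preimage $\widehat\Gamma_i$ of $\Gamma_i$ centralizes $A_i$. By (R2), $\chi_i$ gives a homomorphism $\widehat\chi_i\colon\widehat\Gamma_i\to\mathbb Z/p$ extending the $i$-th coordinate.

The monomial representation induced from the $\widehat\chi_i$ is a homomorphism $\widehat\Gamma\to\mathbb Z/p\wr\Gamma=N$. It is the identity on $A$ and on the quotient $\Gamma$, so it is an isomorphism. It identifies $\widehat\chi_i$ with $\chi_i$ on $A\Gamma_i$. Now (R2) gives (4.1) for the chosen indices, and conjugation by $\Gamma$ gives it for the others. ∎

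### 4.2 The special case of permutation groups

In Case I we regard $W_{B_m}$ as the centralizer of $z=(1\,2)(3\,4)\cdots(n-1\ \,n)$ in $\Sigma_n$. Then $W_{D_m}=W_{B_m}\cap\mathrm{Alt}(n)$. Let $\widetilde G$ be $\Sigma_n$ or $W_{B_m}$, so that $G$ is $\widetilde G$ or its even subgroup.

Divide the points into consecutive *blocks*, of size $p$ if $p$ is odd and of size $4$ if $p=2$. Call the leftover points *spare*. If there are at least two spare points, let $\tau$ transpose two of them.

For odd $p$, let $e_i$ be a $p$-cycle on the $i$-th block and let $A_i=\langle e_i\rangle$. Let $\widetilde\Gamma=\Sigma_d$ permute the blocks.

For $p=2$, suppose that there are $l$ blocks, so $l\ge2$. Let $V_j$ be the regular Klein four-group on block $j$. On the first block we take the basis $(1\,3)(2\,4),(1\,4)(2\,3)$. Its product is $z_1=(1\,2)(3\,4)$, and the *flip* $a_1=(1\,2)$ exchanges its two elements. Define bases, $z_j$ and $a_j$ similarly on the other blocks. Let $A=\prod V_j$, with $A_i=V_j$ for $e_i\in V_j$. If $G=\widetilde G$ and $\tau$ is defined, we add $\tau$ to the basis, with $A_i=\langle\tau\rangle$. Let $\widetilde\Gamma=\mathbb Z/2\wr\Sigma_l$ be generated by the flips and the block permutations.

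If $G=\widetilde G$, put $\Gamma=\widetilde\Gamma$. Otherwise, if $\tau$ is defined, obtain $\Gamma$ by multiplying the odd elements of $\widetilde\Gamma$ by $\tau$; we keep the name $a_j$ for the modified flips. In the remaining case, let $\Gamma$ be the even subgroup of $\widetilde\Gamma$.

The group $C_G(A_i)$ acts on the support of $A_i$ through $A_i$, and this defines $\chi_i$. We obtain a frame.

### 4.3 The special case of exceptional groups

In Case II, $G$ has a reflection subgroup $W'$ of Type $D_4$, $D_6\times A_1$ or $D_8$, of index $75$, $63$ or $135$ respectively. Use coordinates $\varepsilon_i$ for the factor $D_m$, and let $r$ generate the factor $A_1$ when it is present.

Let $A$ be generated by $r$ and the reflections in $\varepsilon_{2j-1}\pm\varepsilon_{2j}$. It is a maximal cube in the sense of Serre [24]. In the orthogonal basis formed by these roots, $A$ is the full group of diagonal signs. Thus $N=N_G(A)=A\rtimes\Gamma$, where $\Gamma$ consists of permutation matrices. The group $N\cap W'$ is the frame of $W_{D_m}$ described above, times $\langle r\rangle$. Hence $N$ has odd index. Let $A_i=\langle e_i\rangle$ and let $\chi_i$ be the action on the root line. We choose $S\le N\cap W'$ and put $\widetilde G=G$.

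In Case III, let $e_1,e_2,e_3$ be rotations of order three in orthogonal subsystems $A_2$ of $E_6$. For $E_8$, add a fourth rotation $e_4$ orthogonal to $E_6$. Let $A$ be the group they generate. A Sylow subgroup is $N=A\rtimes\langle s\rangle$, where $s\in W_{E_6}$ permutes $e_1,e_2,e_3$ cyclically. The group $C_G(e_i)$ acts on the plane of $e_i$ through $\mathbb Z/6$, and this defines $\chi_i$.

In the rest of the paper, $f$ is the map of Proposition 4.2 and $S\le N$.

## 5. Restriction to elementary abelian subgroups

In this section we are in Case I or II. Its main result is the following.

**Proposition 5.1.** *If $g\in N$ and $g^p=1$, then $\rho(g)$ is conjugate to $g$ in $C_{\widetilde G}(A^g)$.*

### 5.1 Minimal elements

Let $h\in\Gamma$ have order $p$, with $k$ nontrivial cycles on the basis. Let $\Gamma(h)$ consist of the elements of $\Gamma$ that are products of powers of these cycles. We call $h$ *minimal* if no product of a nonempty proper subset of its cycles lies in $\Gamma$. Every $h$ is a product of minimal elements with disjoint supports in the basis.

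For odd $p$, the minimal elements are the $p$-cycles, and
$$C_{\Sigma_n}(A^h)=(\mathbb Z/p\wr\Sigma_p)^k\times(\mathbb Z/p)^{d-pk}\times\Sigma_{n-pd}.\tag{5.1}$$
For $p=2$ we have
$$C_G(A^h)=O\rtimes A\Gamma(h),\tag{5.2}$$
where $O$ has odd order and centralizes $A$.

To see (5.2) in Case I, note that $A^h$ contains $V_j$ for each block fixed by $h$, the element $z_j$ for each flipped block, and a diagonal four-group for each exchanged pair. Its centralizer acts on these sets through $V_j$, $\langle V_j,a_j\rangle$ and $V_j\wr\mathbb Z/2$ respectively. The group $O$ is trivial unless $G=\mathrm{Alt}(4l+3)$, when it is the alternating group of the spare points.

In Case II, $C_G(A^h)$ preserves the root line of each fixed basis element and the plane of each cycle. In these root systems, two orthogonal roots span a plane containing no other root lines. This proves (5.2), and also shows that $\Gamma$ contains no transposition.

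**Lemma 5.2.** *If $h$ is minimal and $\rho(h)\notin A$, then $\rho(h)$ is conjugate to $h$ in $C_{\widetilde G}(A^h)$, and in $C_G(A^h)$ if $p=2$. If $\rho(h)\notin A$ for every minimal $h$, then Proposition 5.1 holds.*

*Proof.* For odd $p$, (4.1) and (5.1) place $\rho(h)$ in the factor $\mathbb Z/p\wr\Sigma_p$. There, all elements of order $p$ outside the base are conjugate. For $p=2$, we may conjugate $\rho(h)$ into $Ah$. It is an involution satisfying (4.1), so it lies in $[A,h]h$, the $A$-conjugacy class of $h$.

Now let $g\in N\setminus A$ have order $p$. After conjugating by $A$, we may write $g=uh$ with $h\in\Gamma$ and $u\in A^h$. Write $h=h_1\cdots h_k$ as a product of disjoint minimal elements, and put $E=\langle A^h,h_1,\dots,h_k\rangle$. Choose $\rho_E$ to be the identity on $A^h$. Each $\rho_E(h_i)$ is conjugate to $h_i$ in the group (5.1) or (5.2).

For odd $p$, the $h_i$ lie in different direct factors of (5.1), and the result follows. For $p=2$, conjugate $\rho_E$ into $A\Gamma(h)$. Since $\Gamma(h)$ is abelian, $\rho_E(h_i)\in[A,h_i]h_i$. Hence $\rho_E(g)\in[A,h]g$, as required. ∎

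### 5.2 The prime 2

**Lemma 5.3.** *If $p=2$ and $h$ is minimal, then $\rho(h)\notin A$.*

*Proof.* By (R1), all elements of $\rho(h)[A,h]$ are conjugate in $C_G(A^h)=O\rtimes A\langle h\rangle$. An element of $A$ has at most two conjugates in this group. If $h$ has at least two cycles, then $|[A,h]|\ge4$, and we are done.

It remains to consider a flip in Case I. All flips are conjugate in $\Gamma$, so suppose that $\rho(a_j)\in A$ for all $j$. By (4.1), $\rho(a_j)\in V_j$. This element is conjugate to $\rho(a_j)z_j$ in a group centralizing $z_j$. Therefore
$$\rho(a_j)\in V_j\setminus\langle z_j\rangle.\tag{5.3}$$

Let $\sigma\in\Gamma$ exchange the first two blocks, and put $D=\langle A^\sigma,\sigma\rangle$. This is the product of a regular group $D_0\cong(\mathbb Z/2)^3$ on the first eight points and the remaining factors of $A$. It is centric. The element $\sigma$ is minimal with two cycles, so $f|_D$ is represented by the inclusion, by Lemma 5.2.

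The elements $z_1$ and $g=a_1a_2$ normalize $D$. They act on $D_0$ as distinct transvections with center $z_1z_2$, and they fix the other factors. These transvections are conjugate under an element of order three of $GL(D_0)$ fixing $z_1z_2$. That element is realized by an even permutation of the eight points commuting with $z_1z_2$. Hence $z_1$ and $g$ have conjugate images in $\Delta=\mathrm{Aut}_G(D)$.

By Lemmas 3.1 and 3.2, the restriction of $f$ to $\langle D,z_1,g\rangle$ factors through a homomorphism to $\widehat\Delta$ that is the identity on $D$. This homomorphism is injective, since $D$ is its own centralizer in the source. It follows that some involution $y\in gD$ is conjugate to $z_1$ in $\widehat\Delta$. Then $\rho(y)$ is conjugate to $z_1$ in $G$, so it moves exactly four points.

There are two possibilities for $y$.

- If $y=ug$ with $u\in A^g$, then $\rho(y)=u\rho(a_1)\rho(a_2)$. By (5.3), this moves all points of the first two blocks.
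- If $y=ug\sigma$ with $u\in A^{g\sigma}$, then $\rho(y)$ is conjugate to $y$, because $g\sigma$ is minimal with two cycles. Again it moves at least eight points.

Both possibilities give a contradiction. ∎

### 5.3 Odd primes

**Lemma 5.4.** *If $p$ is odd and $s\in\Gamma$ is a $p$-cycle, then $\rho(s)\notin A$.*

*Proof.* We may assume that $s$ permutes $e_1,\dots,e_p$. Put
$$\zeta=e_1\cdots e_p,\qquad U=A^s,\qquad K=C_N(U)=A\rtimes\Pi,\qquad C=C_G(U).$$
Here $\Pi$ is $\Sigma_p$ or $\mathrm{Alt}(p)$. The group $C$ is a semidirect product of $K$ and a normal $p'$-subgroup centralizing $A$. Let $\pi\colon C\to\Pi$ be the projection.

The first nonzero class $x\in\widetilde H^*(\Pi)$ has degree $\nu=2p-3$ if $\Pi=\Sigma_p$, and degree $\nu=p-2$ otherwise. After rescaling $x$, a power $\xi$ of $\beta x$ restricts to $y^{p-1}$ on every subgroup of order $p$, where $y$ is any generator of $H^2(\mathbb Z/p)$.

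Suppose that $\rho(s)\in A$. We reach a contradiction in three steps.

*Step 1: $\pi^*x$ descends modulo $U$.* By Nakaoka's theorem [1, §IV.1],
$$H^*(C)\cong H^*(K)\cong H^*(\Pi;H^*(A)).$$
The non-projective summands of $H^*(\mathbb Z/p)^{\otimes p}$ are spanned by the tensors $w^{\otimes p}$. For $\deg w>0$, their higher cohomology begins in total degree at least $p+(p-2)>\nu$. Thus $H^*(C)$ and $H^*(K)$ both restrict isomorphically onto $H^*(A)^\Pi$ in degrees below $\nu$. By (R2), $f_U^*\colon H^*(C)\to H^*(K)$ is an isomorphism in these degrees.

The cohomology of $K$ is detected on $A$ and $\langle U,s\rangle$. On both subgroups, $f$ is represented by a homomorphism into $A$. Hence $f_U^*\pi^*x=0$.

Let $Y_j$ be the component of the inclusion in $\mathrm{Map}(BU,X_j)$, as in (L4). The topological group $BU$ acts on $Y_j$ by translation. Let $\overline Y_j$ be the homotopy orbit space. The map $BK\to Y_j$ adjoint to $BU\times BK\to X_j$ is equivariant, so we get a principal fibration of pairs
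$$BU\longrightarrow(Y_j,BK)\longrightarrow(\overline Y_j,B(K/U)).$$

Take the colimit over $j$ of the Serre spectral sequences. The relative cohomology of the total pair vanishes below degree $\nu$, so the same holds for the base pair. The two relative groups therefore agree in degree $\nu$. Since $\pi^*x$ lifts to a relative class, it comes from $\mathrm{colim}_jH^\nu(\overline Y_j)$.

Now let $P$ be any finite group containing $U$ centrally, and let $f'\colon BP\to X$ be represented on $U$ by the inclusion. The maps $BP\to Y_j$ are again equivariant. Consequently,
$$(f')_U^*\pi^*\xi\ \text{ is inflated from }P/U.\tag{5.4}$$

*Step 2: a test group.* The subgroup $E=\langle\zeta,s\rangle\times\langle e_{p+1},\dots,e_d\rangle$ is centric. Its first factor acts regularly on $p^2$ points. Thus $\mathrm{Aut}_G(E)$ contains $\Delta=SL_2(\mathbb F_p)$, acting on that factor and fixing the other.

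The extension $\widehat\Delta$ of Lemma 3.1 splits. Its class has no component in $H^2(\Delta;\langle\zeta,s\rangle)$, because the central element $-1$ forces this group to vanish. Its other components vanish because, by (R2), the coordinates $\chi_i$ with $i>p$ extend to $\widehat\Delta$.

We obtain a map $f'\colon BP\to X$, represented on $E$ by the inclusion, where $P=E\rtimes\mathbb Z/p$ and the generator acts by $s\mapsto s\zeta$. The group $P$ has exponent $p$, and $P/U\cong\mathbb F_p^2$. Every $v\in P\setminus U$ is conjugate to $v\zeta$.

*Step 3: the contradiction.* For $v\in P\setminus U$, let $\rho'_v\colon\langle U,v\rangle\to C$ represent $f'$ and be the identity on $U$. By (5.4), there is a homogeneous polynomial $\varphi$ of degree $p-1$ on $P/U$ such that
$$\varphi(vU)=\begin{cases}0&\text{if }\rho'_v(v)\in A,\\1&\text{otherwise.}\end{cases}$$
The values of a polynomial of degree less than $2(p-1)$ on $\mathbb F_p^2$ sum to zero. As $p^2-1\ne0$ in $\mathbb F_p$, we have $\rho'_v(v)\in A$ for some $v\notin U$.

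By (R1), $\rho'_v(v)$ is conjugate in $C$ to $\rho'_v(v)\zeta$. Its first $p$ coordinates are therefore distinct, and a $p$-cycle in $\Pi$ realizes this conjugation. The centralizer of the image of $\rho'_v$ is $A$ in $K$, and is $C_G(A)$ in $G$. Lemma 3.2 now gives $f'\simeq f\circ B\alpha$, with $\alpha\colon P\to K$ extending $\rho'_v$.

The subgroup $\alpha(E)$ is conjugate in $K$ into $A$ or $\langle U,s\rangle$. Hence $f'|_E$ is represented by a homomorphism into $A$. But it is also represented by the inclusion, and $E$ has an orbit of size $p^2$. This is impossible. ∎

Lemmas 5.2, 5.3 and 5.4 prove Proposition 5.1.

### 5.4 From elements to subgroups

**Lemma 5.5.** *In Case I, let $E\le N$ be elementary abelian and contain $U=A^E$. Let $\rho\colon E\to C_{\widetilde G}(U)$ be the identity on $U$. If each $\rho(g)$ is conjugate to $g$ in $C_{\widetilde G}(U)$, then $\rho$ is conjugate to the inclusion in that group.*

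*Proof.* Let $\Lambda$ be the union of an $E$-orbit of blocks. It is the support of an element of $U$, so $C_{\widetilde G}(U)$ preserves it. The two actions of $E$ on $\Lambda$ thus have the same permutation character.

The original action has at most two orbits. Indeed, $U$ is transitive on each block for odd $p$, and has at most two orbits on each block for $p=2$. The characters occurring in a transitive $E$-set form a subgroup of the dual of $E$, and this subgroup determines the $E$-set. No group is the union of two proper subgroups. Therefore an $E$-set with at most two orbits is determined by its character.

An action on the spare points is also determined by its character. Hence $\rho$ is conjugate to the inclusion by an element of $\Sigma_n$, which necessarily centralizes $U$. In Types $B$ and $D$, this element also centralizes $\tau$ if it is defined. It then centralizes $z$, which lies in $U$ or $U\tau$. ∎

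We can always enlarge $E$ to $EA^E$. Proposition 5.1 therefore gives the following.

**Corollary 5.6.** *In Case I, the restriction of $f$ to every elementary abelian subgroup of $N$ is represented by $c_x$ for some $x\in\widetilde G$.*

## 6. Proof of the main theorem

We verify the three conditions of Proposition 3.3 in each case.

### 6.1 The infinite families

A *basic* group is an iterated wreath product of nontrivial elementary abelian groups in their regular representations. Alperin and Fong [2, §2] proved that every $p$-subgroup $\widetilde P\le\Sigma_n$ with $\widetilde P=O_p(N_{\Sigma_n}(\widetilde P))$ is a product of basic groups with disjoint supports. The same follows for $W_{B_m}$, where such a subgroup contains the normal subgroup $(\mathbb Z/2)^m$.

A product of basic groups has the form $\widetilde E\rtimes Q$, where $\widetilde E=\prod_bV_b$ is the product of the innermost factors. We call their supports $b$ *cells*. The group $Q$ permutes the cells. The stabilizer $Q_b$ fixes $b$ pointwise and is generated by elements of order $p$. The subgroup $\widetilde E$ is generated by the elements with minimal nonempty support, so the normalizer of $\widetilde E\rtimes Q$ in $\Sigma_n$ normalizes $\widetilde E$.

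**Lemma 6.1.** *In Case I, let $P$ be centric radical. There is a product of basic groups $\widetilde E\rtimes Q$, normalized by $N_G(P)$, such that $E=\widetilde E\cap G$ is centric in $G$, $|\widetilde E:E|\le 2$, and $P=E\rtimes Q$.*

*Proof.* First suppose that $P$ is itself a product of basic groups, with fixed set $F$. Then $C_G(E)=E\times(\mathrm{Sym}(F)\cap G)$. The second factor is a $p'$-group, because $P$ is centric.

In general, put $\widetilde P=O_p(N_{\widetilde G}(P))$. Then $\widetilde P\cap G=P$, so $N_{\widetilde G}(\widetilde P)=N_{\widetilde G}(P)$. Hence $\widetilde P=\widetilde E\rtimes Q$ is a product of basic groups. We may assume that $\widetilde P\ne P$. Then $p=2$, and there are $k\ge1$ cells of size two. The group $Q$ and the factors on larger cells consist of even permutations.

In Type $D$ we have $k=m\ge4$, so $k\le2$ occurs only for alternating groups. If $k=1$, then $P$ is a product of basic groups. If $k=2$, its factor on the four relevant points is either the regular four-group or a subgroup of order two in it. The second possibility contradicts centricity, and in the first $P$ is a product of basic groups.

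Let $k\ge3$. Then $E$ acts transitively on each cell, with different kernels on different cells. Thus $C_{\Sigma_n}(E)=\widetilde E\times\mathrm{Sym}(F)$, where $F$ is the fixed set. It suffices to prove that $|F|\le1$.

Otherwise $G=\mathrm{Alt}(n)$, and a transposition $t$ of $F$ shows that $\mathrm{Out}_G(P)=\mathrm{Out}_{\Sigma_n}(P)$. The image of $\widetilde P$ in this group is a normal $2$-subgroup, hence trivial. So some odd element $y\in\widetilde P$ centralizes $P$. Then $yt$ is a $2$-element of $C_G(P)\setminus P$, contradicting centricity. ∎

**Lemma 6.2.** *In Case I, conditions (1) and (2) hold.*

*Proof.* Let $P=E\rtimes Q\le S$ be centric radical, with $N_S(P)$ a Sylow subgroup of $N_G(P)$. By Corollary 5.6, Lemma 3.2 applies with $K=P$ and $A'=E$. This proves (2).

Let $\mathcal M$ be the set of homotopy classes of maps $BP\to X$ that extend $f|_E$ and whose representatives preserve the cycle type of every element of order $p$. By Corollary 5.6, it contains $f|_P$. The group $N_G(P)$ acts on $\mathcal M$ by precomposition. Indeed, $f|_E$ is represented by $c_x$ with $x\in\widetilde G$, and $c_xc_g=c_{xgx^{-1}}c_x$ with $xgx^{-1}\in G$.

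By Lemma 3.2, each element of $\mathcal M$ has the form $f\circ B\alpha$, where $\alpha(eq)=e\,\kappa(q)q$ for a cocycle $\kappa\colon Q\to E$. Cohomologous cocycles give homotopic maps. By Shapiro's lemma,
$$H^1(Q;\widetilde E)=\bigoplus_b\mathrm{Hom}(Q_b,V_b),$$
with one cell $b$ from each orbit.

Suppose that $\kappa$ has nonzero image in this group. Then some $q\in Q_b$ of order $p$ has $\kappa(q)$ nontrivial on $b$. Since $q$ fixes pointwise every cell that it preserves, $\alpha(q)$ has fewer fixed points than $q$. This contradicts the definition of $\mathcal M$.

The kernel of $H^1(Q;E)\to H^1(Q;\widetilde E)$ has order at most $|\widetilde E:E|$. Thus $|\mathcal M|=1$ for odd $p$, and $|\mathcal M|\le2$ for $p=2$. The class of $f|_P$ is fixed by the Sylow subgroup $N_S(P)$, so its orbit has size prime to $p$. It is therefore fixed by $N_G(P)$, which proves (1). ∎

*Proof of Theorem 2.1 in Case I.* It remains to check (3). By invariance, $f$ determines compatible representatives on all elementary abelian subgroups $E\le G$. Each has the form $c_x$ with $x\in\widetilde G$. This suffices if $G=\widetilde G$.

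Let $G\ne\widetilde G$. For odd $p$, a nontrivial maximal $E$ is the product of its transitive constituents. Identify a nontrivial orbit with a finite field. Multiplication by a primitive element is then an odd permutation normalizing $E$. Hence $c_x(E)$ is $G$-conjugate to $E$.

For $p=2$, call $E$ *oriented* if $C_{\widetilde G}(E)\le G$. If $E$ is not oriented, we may choose $x\in G$. If $E$ is oriented, the parity of $x$ is well defined. It is unchanged by $G$-conjugation and by inclusions between oriented subgroups.

In Type $D$, oriented subgroups exist only if $z\in G$, and we consider only subgroups containing $z$. Then $E$ is oriented exactly when it has no orbit of size two and at most one fixed point. A maximal oriented $E$ is the product of its transitive constituents.

Choose a four-group in each nontrivial constituent, containing the restriction of $z$ in Type $D$. Their product is oriented and lies in a $\widetilde G$-conjugate of $A$. This is also a $G$-conjugate, since an odd flip normalizes $A$. The parity is even on $A$, so it is even on $E$. This proves (3). ∎

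### 6.2 The exceptional groups at the prime 2

We are now in Case II. Let $t_i$ be the sign change of $\varepsilon_i$. Let $T\trianglelefteq W'$ be generated by the $t_it_j$ and, for $E_7$, by $r$. The group $C_G(T)$ is diagonal in the coordinates of $W'$. Moreover $t_1\notin G$, since $t_1$ normalizes the odd-index subgroup $W'$. Hence $C_G(T)=T$.

We use the following standard descriptions.

- $W_{H_4}/\{\pm1\}=\mathrm{Alt}(5)\wr\mathbb Z/2$. The group $R=S\cap SO(4)$ is $Q_8\circ Q_8=O_2(W')$.
- $W_{E_7}=\{\pm1\}\times Sp_6(2)$. The subgroups $W'=C_G(r)$ and $N$ are the stabilizers of a vector and of a Lagrangian subspace.
- $W_{E_8}/\{\pm1\}=O_8^+(2)$, acting on $L/2L$ for the root lattice $L$. The subgroup $W'$ is the stabilizer of the class of $2\varepsilon_1$. The subgroup $N$ is the stabilizer of the totally singular $3$-space spanned by the sums of two roots of $A$.

**Lemma 6.3.** *The map $f|_T$ is represented by the inclusion, and condition (3) holds.*

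*Proof.* **Type $H_4$.** The group $R$ has six maximal elementary abelian subgroups. They correspond to the graphs of the isomorphisms between two four-groups, and form two orbits under $\mathrm{Alt}(4)\times\mathrm{Alt}(4)$. These orbits are represented by $T$ and $A\cap R$.

By Proposition 5.1, $\rho_T$ preserves conjugacy classes of elements. Its image is therefore conjugate to one of these two groups. It is not conjugate to $A\cap R$, because $|\mathrm{Aut}_S(T)|=8$, while $\mathrm{Aut}_G(A\cap R)=N/A$ has Sylow subgroups of order $4$. So we may regard $\rho_T$ as an automorphism of $T$ fixing $-1$. All $24$ such automorphisms are induced by $W'/T=\Sigma_4$.

A maximal elementary abelian subgroup not contained in $SO(4)$ contains a reflection. The centralizer of that reflection is $\mathbb Z/2\times W_{H_3}$, so the subgroup is conjugate to $A$. Thus $A$ and $T$ represent all maximal classes, and (3) holds.

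**Types $E_7$ and $E_8$.** Call an involution $x\in A$ *good* if $C_G(x)\le W'$. Let $E\le N\cap W'$ be elementary abelian and contain a good $x$. Apply Proposition 5.1 and Lemma 5.5 to $EA^E$, viewing $W'$ inside $W_{B_7}$ or $W_{B_8}$. We find that

$$f|_E\text{ is represented by }c_y\text{ for some }y\in W'\langle t_1\rangle\text{ centralizing }x.\tag{6.1}$$

In $E_7$, the reflection $r$ is good. In $E_8$, consider $x_1=t_1t_2$ and the product $x_2$ of the reflections in
$$\varepsilon_1+\varepsilon_2,\quad\varepsilon_3-\varepsilon_4,\quad\varepsilon_5-\varepsilon_6,\quad\varepsilon_7-\varepsilon_8 .$$
The $(-1)$-eigenspaces of $x_1$ and $x_2$ contain exactly two and four root lines respectively. In both cases, the sum of one root from each line is $2\varepsilon_1$ modulo $2L$. Hence both involutions are good.

The group $T$ contains $r$ or $x_1$ and commutes with $t_1$. So (6.1) proves the first assertion.

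Let $E$ be maximal elementary abelian in $G$, and conjugate it into $W'$. Let it act on the points $\pm\varepsilon_i$. Apart from the factor $\langle r\rangle$, it is the even part of the product of its transitive constituents. If it has an orbit of size at most four, some $t_i$ normalizes it. In that case every $W'\langle t_1\rangle$-conjugate of $E$ is a $W'$-conjugate. For $E_7$ such an orbit always exists, as there are twelve points, and (3) follows from (6.1).

For $E_8$, suppose first that $E$ is intransitive. It then contains either some $t_it_j$ or a signed double transposition. Both are products of two orthogonal reflections, and all such products are conjugate in $G$. We may thus assume that $x_1\in E$. Since $C_{N\cap W'}(x_1)$ has odd index in $C_G(x_1)$, we may also assume that $E\le N\cap W'$. Now $E$ has an orbit of size at most four, and (6.1) applies.

If $E$ is transitive, it is $W'$-conjugate to $E^+$ or to $E^-=t_1E^+t_1$. Here $E^+$ is generated by $-1$ and the translations of $\mathbb F_2^3$ permuting the coordinates, which we number in binary order. The group $E^+$ commutes with the reflection in $(\frac12,\dots,\frac12)$, which is not in $W'$. So $E^+$ is not maximal, and none of its $W'$-conjugates contains $x_2$.

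We may therefore take $E=E^-$. This group lies in $N\cap W'$ and contains $x_2$. By (6.1), $\rho_E(E)$ is transitive and contains $x_2$, so it is $W'$-conjugate to $E^-$. ∎

**Lemma 6.4.** *The fusion of $G$ in $S$ is generated by the fusion of $W'$ and of $N$. Every centric radical subgroup has a conjugate $P\le S$ with $C_G(P\cap T)=T$ or $C_G(P\cap A)=A$.*

*Proof.* **Type $H_4$.** Modulo $\pm1$, a centric radical subgroup meets $\mathrm{Alt}(5)^2$ in a product of trivial groups and four-groups. Centricity excludes a trivial factor. So the subgroup is conjugate to $R$ or $S$, and both contain $T$.

We have $N_G(R)/R=\mathbb Z/3\wr\mathbb Z/2$, with normal subgroup $W'/R=\Sigma_3$. The Frattini argument gives $N_G(R)=W'N_G(S)$. Finally $N_G(S)\le N$, because the reflections in $S$ generate $A$.

**Type $E_7$.** By the Borel–Tits theorem, the centric radical subgroups are $\{\pm1\}$ times the unipotent radicals of proper parabolic subgroups. The essential ones come from parabolic subgroups of semisimple rank one. Each standard parabolic subgroup of rank at most one lies in $W'$ or $N$, since these are distinct maximal parabolic subgroups.

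The radical belonging to $W'$ gives $T$. Identify $A/\{\pm1\}$ with the symmetric $3\times3$ matrices, so that the seven reflections are the matrices $vv^t$. Every other standard radical contains the matrices with zero $(3,3)$-entry. Their preimage in $A=\mathbb F_2^7$ is the kernel of a sum of four coordinates. The seven coordinate characters remain distinct on this kernel, so its centralizer is $A$.

**Type $E_8$.** We work modulo $\pm1$. Denote the simple roots of $\Omega=\Omega_8^+(2)$ by $a,b,c_+,c_-$. Here $b$ is the central node, and $O_8^+(2)$ exchanges $c_+$ and $c_-$. For a set $J$ of nodes, let $R_J$ be generated by the positive root subgroups whose roots involve a node of $J$.

By Borel–Tits, a centric radical subgroup has a conjugate $P\le S$ with $P\cap\Omega=R_J$. The set $J$ is nonempty. Otherwise the preimage of $P$ would have order at most four and would centralize at least sixteen elements of $A$.

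The normalizer of $P$ normalizes $R_J$. It lies in $W'$ if $a\in J$, and in $N$ if $c_+,c_-\in J$. In the other cases $P$ is not essential:

- If $J=\{c_\pm\}$ or $\{b,c_\pm\}$, then $\mathrm{Out}_G(P)$ is $GL_4(2)$ or $\Sigma_3\times\Sigma_3$.
- If $J=\{b\}$, then $N_G(R_J)/R_J=\Sigma_3\times(\Sigma_3\wr\mathbb Z/2)$. The group $P/R_J$ is trivial or is generated by an involution exchanging two factors. Either way, $\mathrm{Out}_G(P)$ is solvable and contains a four-group.

None of these groups has a strongly embedded subgroup. This proves the first assertion.

We have $R_{\{a\}}=T/\{\pm1\}$, the natural orthogonal module for $\Omega_6^+(2)\cong\mathrm{Alt}(8)$. Its quadratic form is half the number of sign changes. For at least one choice of sign, $R_J$ contains the root subgroups of
$$a+2b+c_++c_-,\qquad a+b+c_++c_-,\qquad a+b+c_\pm .$$
They span a maximal totally singular subspace of $R_{\{a\}}$. Its preimage in $T$ is a doubly even self-dual code of length eight. The dual code has no word of weight two, so the eight coordinate characters are distinct on it. Hence $C_G(P\cap T)=T$. ∎

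*Proof of Theorem 2.1 in Case II.* Condition (3) is Lemma 6.3. Condition (2) follows from Lemma 6.4 and Lemma 3.2, applied with $K=TP$ or $K=AP$.

The map $f|_S$ is $N$-invariant, since it extends to $BN$. By Lemma 6.4, it remains to prove $W'$-invariance. A centric radical subgroup of $W'$ is conjugate to $T\rtimes Q$, where $Q\le\Sigma_m$ is a product of basic groups.

Repeat the proof of Lemma 6.2 with $E=T$ and $\widetilde E=T\langle t_1\rangle$, using the trace in the reflection representation in place of the cycle type. Lemma 6.3 allows us to apply Lemma 3.2, and Proposition 5.1 shows that $f$ preserves traces. If $\kappa(q)$ changes the sign of a coordinate fixed by the permutation matrix $q$, then $\kappa(q)q$ has smaller trace than $q$. So again $|\mathcal M|\le2$, and invariance follows. ∎

### 6.3 The exceptional groups at the prime 3

*Proof of Theorem 2.1 in Case III.* Put $\zeta=e_1e_2e_3$ and $U=A^s=Z(S)$. We set $e_4=1$ for $E_6$ and $E_7$.

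The centralizer of $\zeta$ in $W_{E_6}$ is the complex reflection group $G_{25}=3^{1+2}\rtimes SL_2(3)$. On $\mathbb C^3$, the elements $e_1,e_2,e_3$ are diagonal and $\zeta$ is scalar. The normal subgroup $3^{1+2}$ is $R_0=\langle[A,s],s\rangle$, and its noncentral elements are all conjugate in $G_{25}$. We have $C_G(U)=G_{25}\times\langle e_4\rangle$, times $\{\pm1\}$ for $E_7$ and $E_8$.

By (4.1), $\rho(s)\in G_{25}$. By (R1), it is conjugate to $\rho(s)\zeta$, so its eigenvalues are the three cube roots of unity. In the Sylow subgroup $\mathbb Z/3\wr\mathbb Z/3$, every such element is a noncentral element of $R_0$. Hence $\rho(s)$ is conjugate to $s$ in $C_G(U)$.

Every elementary abelian subgroup of $S$ is $S$-conjugate into $A$ or $\langle U,s\rangle$. Thus $f$ is represented by the inclusion on all of them, and (3) holds.

Let $P\le S$ be centric radical. If $Z(P)$ contains an element of order three outside $U$, then $P$ is elementary abelian and is $G$-conjugate into $A$. So $P=A$, and there is nothing further to check for this subgroup. Otherwise $N_G(P)$ normalizes $U$, and hence also $O_3(C_G(U))=R_0U$. Then $P$ is $R_0U$ or $S$.

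In these two cases $P=E\rtimes\langle s\rangle$, where $E=P\cap A$ contains $U$ and a diagonal element with distinct eigenvalues. Hence $C_G(E)=C_G(A)$, and Lemma 3.2 applies with $K=S$. This gives (2).

Let $g\in N_G(P)$. The map $f\circ Bc_g$ is also represented by the inclusion on all elementary abelian subgroups. By Lemma 3.2 it is homotopic to $f\circ B\alpha$, with $\alpha|_E$ the identity and $\alpha(s)\in As$. After conjugating by $A$, we have $\alpha(s)=e_4^js$. Comparing traces gives $e_4^j=1$. This proves (1). ∎

Together with Proposition 2.3, this completes the proof of Theorem 2.1.
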